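\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{{\mathrm T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Inverse problem for triangular forms and Coxeter polynomials]
{Inverse characteristic problem for triangular bilinear forms and Coxeter polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a monic reciprocal integer polynomial $P$ of degree $n\ge7$ is the Coxeter polynomial of a triangular algebra over an algebraically closed field if and only if $P(-1)$ is a square. This fails in each of the degrees $3,4,5,6$. Over $\QQ$ or a finite field, the criterion for $n\ge 7$ is $P(-1)\ge0$. For polynomials of spectral radius one we treat all degrees, which answers a question and proves a conjecture of Lenzing and de la Pe\~na. The main tool is an integral version of the anti-triangular presentation of a triangular form used by Chekhov, Shapiro and Huang. We also show that the Alexander polynomial of any fibred knot of genus at least four is realized by a plumbing of Hopf bands.
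\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Triangular forms over the integers and their characteristic polynomials}

Write $\A_n(\ZZ)$ for the set of upper-triangular integer $n\times n$ matrices with units equal to $1$ on the diagonal. To an invertible upper-triangular matrix $A$ we attach the polynomial
\begin{equation}\label{eq:P}
P_A(x)=\frac{\det(xA+A^\T)}{\det A}.
\end{equation}
It depends only on the bilinear form defined by $A$. For $A\in\A_n(\ZZ)$ it is {\em reciprocal}, by which we always mean a monic polynomial $P\in\ZZ[x]$ of degree $n$ with $x^nP(1/x)=P(x)$. Its coefficients are the Casimirs of Bondal's Poisson structure on triangular forms \cite{Bondal}. The {\em inverse problem} is to decide which reciprocal polynomials arise in this way.

In representation theory, $A$ is the Cartan matrix of a triangular algebra and $P_A$ is its {\em Coxeter polynomial}, an invariant of the derived category. Lenzing and de la Pe\~na \cite{LP} asked which reciprocal polynomials of spectral radius one are Coxeter polynomials. They noted that over an algebraically closed field $P(-1)$ must be a square, and that $x^3+1$ passes this test but does not occur. They conjectured that all the polynomials occur for triangular algebras once arbitrary base fields are allowed. There are good methods for computing Coxeter polynomials \cite{Boldt,Happel,Ladkani,LP2}, and the coefficients have been studied for special classes such as trees and bipartite quivers \cite{HL}. We know of no general existence theorem.

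The same Diophantine problem for Stokes matrices underlies the classification program of Cecotti and Vafa \cite{CV}. It is delicate in small sizes. For $n=3$ it asks for the values of $a^2+b^2+c^2-abc$, and Ghosh and Sarnak \cite{GS} showed that the Hasse principle fails for infinitely many of them. The case $n=4$ was related to $SL_2$ character varieties by Fan and Whang \cite{FW}. In knot theory, triangular matrices with diagonal entries $\pm1$ appear as Seifert matrices of plumbings of Hopf bands. Every monic Alexander polynomial belongs to a fibred knot \cite{Burde}, but Melvin and Morton \cite{MM} found restrictions on the polynomials of plumbings of genus two.

We show that these difficulties are confined to small sizes. Theorem~\ref{th:main} solves the inverse problem for all $n\ge7$: the only condition is that $P(-1)$ be a square if the field is algebraically closed, and that $P(-1)\ge0$ if the field is $\QQ$ or finite. The bound $7$ in the first statement is sharp (Theorem~\ref{th:sharp}). Theorem~\ref{th:cyc} answers the question of Lenzing and de la Pe\~na in every degree. Over an algebraically closed field, exactly two polynomials of spectral radius one pass the square test and do not occur, namely $x^3+1$ and $x^4-x^2+1$. Over $\QQ$ or a finite field, all polynomials of spectral radius one occur. (If their conjecture is read without the hypothesis on the spectral radius, the condition $P(-1)\ge0$ has to be added, as $x^2+3x+1$ shows.) Theorem~\ref{th:Hopf} shows that Hopf plumbings of genus at least four obey no restriction of the Melvin--Morton kind.

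The starting point is the paper of Chekhov, Shapiro and Huang \cite{CSH}, which treats the direct problem. In cluster coordinates they exhibit a congruence making $A$ and $A^\T$ anti-triangular at the same time, so that the determinant (\ref{eq:P}) falls into linear factors. Over $\ZZ$ such a shape would force all roots to be $\pm1$, so we use an anti-diagonal of two blocks. When a column $u$ is added to a triangular matrix, the new polynomial is in general quadratic in $u$. For an anti-diagonal form it is {\em linear} in each half of $u$, and one half has exactly as many entries as there are coefficients to prescribe. The decomposition of an isometry along reciprocal factors that produces the two blocks is classical over fields \cite{Milnor}. Our task is to obtain it over $\ZZ$, for forms that have a triangular basis, in every even size starting from six.

\section{Triangular forms and triangular algebras}\label{s:forms}

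\subsection{Notations}

Put $z=x+2+x^{-1}$. A reciprocal polynomial can be written uniquely as
$$
P=x^mT(z)\quad(n=2m),\qquad P=(x+1)x^mT(z)\quad(n=2m+1),
$$
where $T\in\ZZ[z]$ is monic of degree $m$. We call $T$ the {\em reduced polynomial} and write $T_A$ for that of $P_A$.

All matrices $A=(a_{ij})$ below are upper triangular with nonzero diagonal entries $d_i=a_{ii}$. The {\em graph} of $A$ joins $i<j$ when $a_{ij}\ne0$, and $P_A$ is multiplicative over its components. We have
\begin{equation}\label{eq:Pf}
P_A(-1)=\operatorname{Pf}(A-A^\T)^2/(d_1\cdots d_n),
\end{equation}
where the Pfaffian is zero for odd $n$. Suppose that all $d_i=1$. Computing the trace of $A^{-1}A^\T$ and using (\ref{eq:Pf}), we find $T_A=z-\kappa$ for $n=2,3$ and $T_A=z^2-\kappa z+p^2$ for $n=4$, where
\begin{equation}\label{eq:small}
\begin{aligned}
\kappa&=\sum_{i<j}a_{ij}^2-\sum_{i<j<l}a_{ij}a_{jl}a_{il}+a_{12}a_{23}a_{34}a_{14},\\
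p&=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}.
\end{aligned}
\end{equation}
Terms with an index exceeding $n$ are omitted.

A finite-dimensional algebra $\Lambda$ over a field $k$ is {\em triangular} if $1=\epsilon_1+\dots+\epsilon_n$ for orthogonal idempotents such that each $\epsilon_i\Lambda\epsilon_i$ is a division ring and $\epsilon_i\Lambda\epsilon_j=0$ for $i>j$. Up to transposition, $A=(\dim_k\epsilon_i\Lambda\epsilon_j)$ is the matrix of the Euler form in the basis of indecomposable projectives. Hence the Coxeter polynomial of $\Lambda$ is $P_A$.

\begin{definition}
An upper-triangular integer matrix is {\em admissible} if each $d_i$ is positive and divides all entries of the $i$th row and of the $i$th column.
\end{definition}

\begin{lemma}\label{lm:algebra}
The matrix of a triangular algebra is admissible, and it lies in $\A_n(\ZZ)$ if $k$ is algebraically closed. Conversely, a matrix in $\A_n(\ZZ)$ with nonnegative entries comes from a triangular algebra over any field. An admissible matrix with nonnegative entries comes from one over $\QQ$ and over any finite field.
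\end{lemma}

\begin{proof}
The space $\epsilon_i\Lambda\epsilon_j$ is a vector space over both division rings, which gives the first statement. For the converse, let $K/k$ be a cyclic extension of degree $\operatorname{lcm}(d_1,\dots,d_n)$; it exists in all the cases listed. Let $K_d$ be its subfield of degree $d$. Put $K_{d_i}$ at the place $(i,i)$. For $i<j$, put the sum of $a_{ij}/d$ copies of $K_d$ at the place $(i,j)$, where $d=\operatorname{lcm}(d_i,d_j)$. Declare all products of two off-diagonal elements to be zero.
\end{proof}

\subsection{Adding a column}

Suppose that $A$ is an integer matrix with all $d_i=\pm1$. On $V=\ZZ^n$ we consider the operator and the unimodular form
$$
\Phi=-A^\T A^{-1},\qquad \la u,v\ra=u^\T A^{-1}v .
$$
Then $xA+A^\T=(x-\Phi)A$, so $P_A$ is the characteristic polynomial of $\Phi$. Moreover,
\begin{equation}\label{eq:Serre}
\la\Phi u,v\ra=-\la v,u\ra,\qquad \la\Phi u,\Phi v\ra=\la u,v\ra .
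\end{equation}
We regard $V$ as a $\ZZ[x^{\pm1}]$-module on which $x$ acts by $\Phi$. It is the cokernel of $xA+A^\T$.

We enlarge matrices in two ways. For $u\in V$ put
$$
A[u]=\begin{pmatrix}A&u\\0&1\end{pmatrix}.
$$
For a matrix $A$ with arbitrary $d_i$, {\em attaching a tail of weight $c$ at $i$} means adding a last column with an entry $a$ in row $i$, a diagonal entry $d$, and zeros elsewhere, where $c=a^2/(d\,d_i)$. Let $A\setminus i$ be $A$ without its $i$th row and column. The following formulas are standard; compare \cite{Boldt,Happel}.

\begin{lemma}\label{lm:border}
With $\mu_j=\la u,\Phi^ju\ra$ we have
\begin{equation}\label{eq:border}
\frac{P_{A[u]}}{P_A}=x+1-x\la u,(x-\Phi)^{-1}u\ra=x+1-\sum_{j\ge0}\mu_jx^{-j}.
\end{equation}
Attaching a tail of weight $c$ at $i$ gives the polynomial
\begin{equation}\label{eq:tail}
(x+1)P_A-c\,x\,P_{A\setminus i}.
\end{equation}
Its reduced polynomial is $T_A-c\,T_{A\setminus i}$ for even $n$, and $zT_A-c\,T_{A\setminus i}$ for odd $n$.
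\end{lemma}

\begin{proof}
By the Schur complement formula, adding a column $u$ with diagonal entry $d$ multiplies $P_A$ by $x+1-(x/d)\,u^\T(xA+A^\T)^{-1}u$. This gives (\ref{eq:border}). It also gives (\ref{eq:tail}), because the $i$th diagonal entry of $(xA+A^\T)^{-1}$ is $P_{A\setminus i}/(d_iP_A)$.
\end{proof}

\subsection{Mutations and positivity}

Our matrices will have entries of both signs, and we correct this using the braid group action. View an admissible matrix as the Gram matrix of a form $\chi$ in a basis $e_1,\dots,e_n$. A {\em mutation} replaces two consecutive basis vectors $e,f$, with $a=\chi(e,f)$, by one of the pairs
$$
\frac{a}{\chi(e,e)}\,e-f,\ \ e\qquad\text{or}\qquad f,\ \ \frac{a}{\chi(f,f)}\,f-e .
$$
The new Gram matrix is triangular. It has the same entry $a$, and the two diagonal entries are interchanged. It is again admissible, since $a$ is divisible by both of these entries. Mutations and changes of sign of basis vectors preserve $P_A$. They are invertible and preserve disconnectedness of the graph, so they preserve connectedness as well.

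\begin{lemma}\label{lm:positive}
Let $A$ be admissible with a connected graph, and let $a_{ij}^2>4d_id_j$ for some $i<j$. Then mutations and changes of sign transform $A$ into a matrix with nonnegative entries.
\end{lemma}

\begin{proof}
Rescale the basis vectors over $\mathbb R$ so that $\chi(e_i,e_i)=1$, and put $(e,f)=\chi(e,f)+\chi(f,e)$. The entries above the diagonal are now the numbers $(e_i,e_j)$. Their squares are integers in every basis that we meet. A mutation moves either vector of a pair past the other without changing it, so we may assume that $(e_1,e_2)>2$.

Suppose that $a=(e_{r-1},e_r)>2$. Define $f_0=e_r$, $f_1=e_{r-1}$ and $f_{t+1}=af_t-f_{t-1}$. Then $t$ mutations replace $e_{r-1},e_r$ by $f_{t+1},f_t$. For any other basis vector $e$, the sequence $s_t=(e,f_t)$ is a combination of $\xi^t$ and $\xi^{-t}$ for some $\xi>1$. Since $s_t^2\in\ZZ$, it either vanishes identically or tends to $\pm\infty$. If $s_1\ge s_0>0$, it tends to $+\infty$.

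Call the basis {\em $r$-good} if $(e_{r-1},e_r)>2$ and the following hold for all $j\notin\{r-1,r\}$:
\begin{itemize}
\item[(a)] $(e_i,e_j)\ge0$ for all $i\le r-2$;
\item[(b)] either $(e_j,f_t)\to+\infty$, or $j>r$ and $e_j$ is orthogonal to $e_1,\dots,e_r$.
\end{itemize}
Changing signs, we obtain a $2$-good basis. An $n$-good basis gives the required matrix when $t$ is large. It remains to pass from $r<n$ to $r+1$.

By connectedness there is a least $j>r$ with $(e_j,f_t)\to+\infty$. Move $e_j$ to the position $r+1$. After a choice of sign, each $e_l$ with $r<l<j$ is replaced by $ce_j\pm e_l$ with $c\ge0$. These $e_l$ are orthogonal to $e_1,\dots,e_r$, so the basis stays $r$-good. We may therefore assume that $b_t=(e_{r+1},f_t)\to+\infty$.

Take $t$ large, put $g=b_tf_t-e_{r+1}$, and mutate to the basis
$$
e_1,\dots,e_{r-2},\ f_{t+1},\ g,\ f_t,\ e_{r+2},\dots,e_n .
$$
Here $(g,f_t)=b_t>2$, and (a) holds for $r+1$ by (a) and (b) for $r$. We check (b) for the new pair $g,f_t$. If $(e_j,f_t)\to+\infty$, then $(e_j,g)\ge(e_j,f_t)>0$ for large $t$. For the vector $f_{t+1}$ we have
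$$
(f_{t+1},g)=ab_t-b_{t+1}=b_{t-1}\ge a=(f_{t+1},f_t).
$$
So the new sequences of all these vectors tend to $+\infty$. Any remaining $e_j$ is orthogonal to $e_1,\dots,e_{r-2},f_{t+1},f_t$. If it is also orthogonal to $g$, then (b) holds. Otherwise we choose its sign so that its new sequence tends to $+\infty$, which does not affect (a).
\end{proof}

\section{Anti-diagonal forms over the integers}\label{s:split}

In this section, all matrices have integer entries and all $d_i=\pm1$.

\subsection{Split matrices}

For a monic $f\in\ZZ[x]$ of degree $m$ with $f(0)=\pm1$, put $f^*(x)=x^mf(1/x)/f(0)$ and $V_f=\ker f(\Phi)$.

\begin{definition}
A matrix $A$ of size $2m$ is {\em split} if $P_A=ff^*$, where $f$ and $f^*$ generate the unit ideal of $\ZZ[x]$ and the module $V_f$ is cyclic.
\end{definition}

For a split matrix, $V=V_f\oplus V_{f^*}$ and $V_f\cong\ZZ[x]/(f)$. Since $f^*(1)=\pm f(1)$ and $f^*(-1)=\pm f(-1)$, both $f(1)$ and $f(-1)$ are units. For $u,v\in V_f$ we have
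$$
\la u,f^*(\Phi)v\ra=\la f^*(\Phi^{-1})u,v\ra=0,
$$
and $f^*(\Phi)$ is invertible on $V_f$. So the form vanishes on $V_f$, and likewise on $V_{f^*}$. In a basis adapted to the decomposition, its matrix is therefore
\begin{equation}\label{eq:anti}
\begin{pmatrix}0&X\\Y&0\end{pmatrix},\qquad X,Y\in GL_m(\ZZ).
\end{equation}
This is our substitute for the anti-triangular shape of \cite{CSH}.

\begin{lemma}\label{lm:linear}
Let $A$ be split of size $2m$, and fix a generator $u'$ of $V_f$. Then $u''\mapsto P_{A[u'+u'']}$ is an affine bijection from $V_{f^*}$ onto the set of all reciprocal polynomials of degree $2m+1$.
\end{lemma}

\begin{proof}
Such a polynomial is determined by its coefficients at $x^{2m},\dots,x^{m+1}$, which are arbitrary. By (\ref{eq:border}), these coefficients are obtained from $-\mu_0,\dots,-\mu_{m-1}$ by a unitriangular integer affine map. For $u=u'+u''$, formulas (\ref{eq:anti}) and (\ref{eq:Serre}) give
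$$
\mu_j=\la u'',\Phi^ju'\ra+\la u',\Phi^ju''\ra=\la u'',(\Phi^j-\Phi^{-j-1})u'\ra .
$$
The pairing of $V_{f^*}$ with $V_f$ is perfect. So it suffices to show that the $m$ elements
$$
x^j-x^{-j-1}=(1-x^{-1})(x^j+x^{j-1}+\dots+x^{-j}),\qquad 0\le j<m,
$$
span $\ZZ[x]/(f)$ over $\ZZ$.

The first factor is invertible because $f(1)=\pm1$. The second factors span the polynomials in $z$ of degree less than $m$. Since $T_A(z)\equiv0\pmod f$, they span the whole image of $\ZZ[z]$. Finally, choose a multiple $\eta$ of $f^*$ with $\eta\equiv1\pmod f$. Then $\eta(x^{-1})\equiv0\pmod f$, so every $h$ is congruent modulo $f$ to
$$
h(x)\eta(x)+h(x^{-1})\eta(x^{-1})\in\ZZ[z].
$$
Thus the image of $\ZZ[z]$ is all of $\ZZ[x]/(f)$.
\end{proof}

To iterate the construction we need to know that cyclicity is inherited.

\begin{lemma}\label{lm:cyclic}
In the setting of Lemma~\ref{lm:linear}, let $u=u'+u''$ and
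$$
\widehat A=\begin{pmatrix}A&u&0\\0&1&1\\0&0&1\end{pmatrix}.
$$
Then the $\ZZ[x^{\pm1}]$-module of $\widehat A$ is cyclic.
\end{lemma}

\begin{proof}
The cokernel of $x\widehat A+\widehat A^\T$ is generated by the abelian group $V$ and two elements $e,e'$, with the relations
\begin{equation}\label{eq:rel}
xv-\Phi v+\la u,v\ra e=0\ \ (v\in V),\quad xu+(x+1)e+e'=0,\quad xe+(x+1)e'=0 .
\end{equation}
The vectors $\Phi^{-j}u'$, $0\le j<m$, form a basis of $V_f$. So there is $w\in V_{f^*}$ such that $\la u',\Phi^jw\ra$ equals $0$ for $0\le j<m-1$ and $1$ for $j=m-1$. The matrix
$$
\la\Phi^{-i}u',\Phi^jw\ra=\la u',\Phi^{i+j}w\ra,\qquad 0\le i,j<m,
$$
is anti-triangular with ones on the anti-diagonal. Hence $w,\Phi w,\dots,\Phi^{m-1}w$ is a basis of $V_{f^*}$.

We show that the quotient of the cokernel by $w$ vanishes. For $v\in V_{f^*}$ we have $\la u,v\ra=\la u',v\ra$. The first relation in (\ref{eq:rel}), applied to $v=w,\dots,\Phi^{m-2}w$, shows that $V_{f^*}$ maps to zero. Applied to $v=\Phi^{m-1}w$, it then gives $e=0$. Now $x$ acts as $\Phi$ on the image of $V_f$, so $f(x)u'=0$. The other two relations give $e'=-xu'$ and $(x+1)u'=0$. As $f(-1)=\pm1$, we get $u'=0$. Therefore $V_f$ and $e'$ map to zero too.
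\end{proof}

\subsection{A split matrix of size six}

Consider
\begin{equation}\label{eq:B}
B=\begin{pmatrix}1&2&2&-3\\0&1&3&-2\\0&0&1&3\\0&0&0&1\end{pmatrix}.
\end{equation}
Formula (\ref{eq:small}) gives $\kappa=-3$ and $p=1$, so $T_B=z^2+3z+1$. Let $\theta$ be a root of $T_B$. For $h\in\ZZ[x^{\pm1}]$, the product $h(x)h(x^{-1})$ is a polynomial in $z$, and we call its value at $z=\theta$ a {\em norm}. Taking $h=\alpha(z)+\beta(z)(x+1)$, we see that
$$
N(\alpha,\beta)=\alpha^2+\theta\alpha\beta+\theta\beta^2
$$
is a norm for all $\alpha,\beta\in\ZZ[\theta]$.

\begin{lemma}\label{lm:norm}
Each polynomial $T$ in the following table equals $T_{B[u]}$ for some nonzero $u\in\ZZ^4$.
$$
\begin{array}{l|l||l|l}
T&-T(\theta)&T&-T(\theta)\\ \hline
z^2-2z-1&2+5\theta& z^2-4z+29&-7(4-\theta)\\
z^2-5z+5&-4(1-2\theta)& z^2+35&-(34-3\theta)\\
z^2-4z+1&7\theta& z^2-3z+18&-(17-6\theta)\\
z^2-7z+12&-(4-\theta)(3-\theta)&&
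\end{array}
$$
\end{lemma}

\begin{proof}
For $u_0=(1,1,0,0)^\T$ we compute
$$
B^{-1}u_0=(-1,1,0,0)^\T,\quad \Phi u_0=(1,1,-1,-1)^\T,\quad B^{-1}\Phi u_0=(8,-7,2,-1)^\T .
$$
Thus $\mu_0=0$ and $\mu_1=1$, and (\ref{eq:border}) gives $T_{B[u_0]}=T_B-1$.

Let $u=h(\Phi)u_0$ and $H(x)=h(x)h(x^{-1})$. Then
$$
\la u,(x-\Phi)^{-1}u\ra=\la u_0,H(\Phi)(x-\Phi)^{-1}u_0\ra,
$$
which differs from $H(x)\la u_0,(x-\Phi)^{-1}u_0\ra$ by a Laurent polynomial. So $P_{B[u]}\equiv HP_{B[u_0]}$ modulo $P_B$, and $-T_{B[u]}(\theta)$ is the norm of $h$. A monic integer quadratic is determined by its value at $\theta$. It is therefore enough to show that the numbers $-T(\theta)$ in the table are norms. They are nonzero, so $u$ will be nonzero.

Norms are closed under multiplication and include all squares. Hence we may also divide by any norm that is a unit. Using $\theta^2=-3\theta-1$, we find
$$
N(1,1)=1+2\theta,\qquad N(1+\theta,1)=-(1+2\theta),\qquad N(2+\theta,1)=2+\theta .
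$$
These are units, so $-1$ and $(2+\theta)^{-1}$ are norms. The table now follows from
\begin{align*}
N(0,1)&=\theta, & N(2,1)&=(2+\theta)(1-2\theta),\\
N(\theta,1)&=-(2+5\theta), & N(3+\theta,1)&=(2+\theta)(3-\theta),\\
N(-2,1)&=4-\theta, & N(4+\theta,1)&=7(2+\theta),\\
N(-6-4\theta,6+3\theta)&=17-6\theta, & N(8+\theta,-\theta)&=(2+\theta)(34-3\theta).\qedhere
\end{align*}
\end{proof}

Only the first entry of the table is needed for the main theorem. It is attained by $u=(10,9,-8,-4)^\T$, for which $(\mu_0,\mu_1)=(5,-18)$. Let $S_3\in\A_6(\ZZ)$ be obtained from this $B[u]$ by attaching a tail with $a=d=1$ at the last index. Then
$$
T_{S_3}=z(z^2-2z-1)-(z^2+3z+1)=z^3-3z^2-4z-1,
$$
that is,
\begin{equation}\label{eq:seed}
P_{S_3}=(x^3+x^2-2x-1)(x^3+2x^2-x-1).
\end{equation}

\begin{lemma}\label{lm:seed}
Every matrix with the polynomial {\rm(\ref{eq:seed})} is split.
\end{lemma}

\begin{proof}
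Let $f$ be the first factor, so that the second is $f^*$. We have $f^*-f=x(x+1)$, $f(0)=-1$ and $f(-1)=1$. Hence $f$ and $f^*$ generate the unit ideal. The ring $\ZZ[x]/(f)=\ZZ[2\cos(2\pi/7)]$ is the ring of integers of the cubic field of discriminant $49$, and it is a principal ideal domain. The module $V_f$ is torsion-free of rank one over it, hence cyclic.
\end{proof}

\subsection{Split matrices of larger size}

\begin{lemma}\label{lm:tower}
For every $m\ge3$ there is a split matrix $S_m\in\A_{2m}(\ZZ)$ with $P_{S_m}(-1)=1$, with a connected graph, and with $B$ as its upper left corner.
\end{lemma}

\begin{proof}
For $j\ge2$ define
$$
f_{2j}=(x^2-1)(x^{2j-2}-1)+x^{j+1},\qquad f_{2j+1}=x^{2j+1}+(-x)^j-1 .
$$
Then
$$
f_{2j}-f_{2j}^*=x^{j-1}(x-1)(x+1),\qquad f_{2j+1}-f_{2j+1}^*=(-x)^j(x+1).
$$
In both cases $f_m$ takes the value $\pm1$ at each root of the right-hand side. So every linear factor there is invertible modulo $f_m$, and $f_m,f_m^*$ generate the unit ideal. Also $f_m(-1)f_m^*(-1)=1$.

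Suppose that $S_m$ has been constructed, and let $Q=f_{m+1}f_{m+1}^*$. The polynomial $(Q+xP_{S_m})/(x+1)$ is reciprocal of degree $2m+1$. By Lemma~\ref{lm:linear} it equals $P_{S_m[u]}$ for some $u=u'+u''\ne0$. Let $S_{m+1}$ be the corresponding matrix of Lemma~\ref{lm:cyclic}. Its graph is connected, and $P_{S_{m+1}}=Q$ by (\ref{eq:tail}). Its module is cyclic, and hence so is the direct summand $V_{f_{m+1}}$.
\end{proof}

\section{Solving the inverse problem}\label{s:main}

\begin{theorem}\label{th:main}
Let $P$ be a reciprocal polynomial of degree $n\ge7$.
\begin{itemize}
\item[(i)] Let $k$ be algebraically closed. The following are equivalent: $P$ is the Coxeter polynomial of a triangular $k$-algebra; $P=P_A$ for some $A\in\A_n(\ZZ)$; $P(-1)$ is the square of an integer.
\item[(ii)] Let $k$ be $\QQ$ or a finite field. Then $P$ is the Coxeter polynomial of a triangular $k$-algebra if and only if $P(-1)\ge0$. This inequality is necessary over every field and in every degree.
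\end{itemize}
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lm:algebra} and (\ref{eq:Pf}).

If $n=2m+1$, then $m\ge3$, and Lemmas~\ref{lm:tower} and~\ref{lm:linear} give $u\ne0$ with $P=P_{S_m[u]}$.

If $n=2m+2$, then again $m\ge3$. Put $c=P(-1)$ and choose $u\ne0$ with
\begin{equation}\label{eq:even}
P_{S_m[u]}=\frac{P+c\,xP_{S_m}}{x+1}.
\end{equation}
Attach a tail of weight $c$ at the last index, taking $(a,d)=(\sqrt c,1)$ if $c$ is a square and $(a,d)=(c,c)$ otherwise. By (\ref{eq:tail}) the resulting matrix has the polynomial $P$.

In all cases the matrix is admissible, and it lies in $\A_n(\ZZ)$ when $P(-1)$ is a square. It contains $B$, which has an entry $3$. Its graph is connected, apart from one isolated vertex when $n$ is even and $c=0$. Lemma~\ref{lm:positive} makes the entries nonnegative and only permutes the diagonal. Lemma~\ref{lm:algebra} then provides the algebra.
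\end{proof}

\begin{remark}
For odd $n\ge7$ we have obtained a triangular analogue of the companion matrix. All columns of $S_m[u]$ but the last are fixed, and the last is an integer affine function of the coefficients of $P$.
\end{remark}

Multiplying an arbitrary reciprocal polynomial by $(x+1)^7$ gives the following consequence.

\begin{corollary}
Over an algebraically closed field, the Coxeter polynomials of triangular algebras have the same set of Mahler measures, and the same set of spectral radii, as all reciprocal polynomials.
\end{corollary}

The hypothesis on the degree in part (i) cannot be weakened. In the next statement, the case $n=3$ is taken from \cite{LP}, and the case $n=4$ goes back to \cite{MM}.

\begin{theorem}\label{th:sharp}
For $n=3,4,5,6$ respectively, no matrix in $\A_n(\ZZ)$ has the reduced polynomial
$$
z-3,\qquad z^2-4z+1,\qquad z^2+z+3,\qquad z^3+2z-1 .
$$
In each case $P(-1)$ is $0$ or $1$.
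\end{theorem}

\begin{proof}
Let $n=3$. The number $a^2+b^2+c^2-abc$ is odd only if exactly one of $a,b,c$ is odd, and then it is $1$ modulo $4$.

For larger $n$, consider the quadratic form $q(v)=v^\T Av$ on $\FF_2^n$. Its polar form is $A+A^\T$, and $q(e_i)=1$ for the basis vectors. We use two classical facts. First, the product of the reflections in $e_1,\dots,e_n$ is $-A^{-1}A^\T$ \cite{Howlett}, so its characteristic polynomial is $P_A$. Second, if $\det(A+A^\T)\equiv\pm1\pmod8$, then $q$ has Arf invariant zero \cite{Levine}. For even $n$ this determinant is $T_A(4)$.

Suppose that the basis falls into two sets that are orthogonal modulo $2$, with submatrices $A'$ and $A''$. Then
\begin{equation}\label{eq:mod4}
P_A\equiv P_{A'}P_{A''}\pmod4,
\end{equation}
because every other term of the determinant contains at least two even entries.

Let $n=4$. Here $T_A(4)=1$, so $q$ is the orthogonal sum of two anisotropic planes. Each vector with $q=1$ lies in one of these planes. By (\ref{eq:mod4}), $T_A\equiv(z-a^2)(z-b^2)$ modulo $4$, with $a,b$ odd. So $T_A\equiv z^2-2z+1$, a contradiction.

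Let $n=5$. Here $P_A\equiv(x+1)(x^4+x^3+x^2+x+1)$ modulo $2$, so the order of the product of the reflections is divisible by $5$. The root $1$ is simple, so the radical of the polar form is spanned by one vector $r$. The adjugate of $A+A^\T$ modulo $2$ is $rr^\T$, whence $q(r)=P_A'(1)=1$. All such quadratic spaces are isometric. We may thus identify ours with the vectors of even weight in $\FF_2^6$, where $q$ is half the weight. The vectors with $q=1$ are $r$ and those of weight two. We view the latter as edges on six points, and their reflections as transpositions. Five independent edges form a tree, and the product of the corresponding transpositions is a $6$-cycle, whose order is not divisible by $5$. Hence $r$ is a basis vector. By (\ref{eq:mod4}) and (\ref{eq:small}), $T_A(0)$ is a square modulo $4$, a contradiction.

Let $n=6$. Here $T_A(4)=71$, so $q$ has Arf invariant zero. We identify the space with the vectors of even weight in $\FF_2^8$ modulo the vector of weight $8$, where $q$ is again half the weight. The vectors with $q=1$ are the $28$ edges on eight points. The basis is therefore a forest with two components, and these components are the cycles of the product of the transpositions. Since $P_A\equiv(x^2+x+1)(x^4+x^3+x^2+x+1)$ modulo $2$, the order of this product is divisible by $15$. So the components have five and three points. By (\ref{eq:mod4}), for some odd $p$ and $a$,
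$$
T_A\equiv(z^2-\kappa z+p^2)(z-a^2)\equiv z^3-(\kappa+1)z^2+(\kappa+1)z-1\pmod4 .
$$
The polynomial $z^3+2z-1$ is not of this form.
\end{proof}

\section{Polynomials of spectral radius one}\label{s:cyc}

\begin{theorem}\label{th:cyc}
Let $P$ be a reciprocal polynomial of any degree $n\ge1$ with all roots on the unit circle.
\begin{itemize}
\item[(i)] Over an algebraically closed field, $P$ is the Coxeter polynomial of a triangular algebra if and only if $P(-1)$ is a square and $P$ is neither $x^3+1$ nor $x^4-x^2+1$.
\item[(ii)] Over $\QQ$ and over every finite field, $P$ is the Coxeter polynomial of a triangular algebra.
\end{itemize}
\end{theorem}

\begin{proof}
The roots of $T$ lie in $[0,4]$, so $P(-1)\ge0$. By Theorem~\ref{th:main} we may assume that $n\le6$. By Kronecker's theorem, $T$ is then a product of the polynomials $L_c=z-c$, $0\le c\le4$, and of the reduced cyclotomic polynomials
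\begin{align*}
\Psi_5&=z^2-3z+1, & \Psi_7&=z^3-5z^2+6z-1,\\
\Psi_8&=z^2-4z+2, & \Psi_9&=z^3-6z^2+9z-1,\\
\Psi_{10}&=z^2-5z+5, & \Psi_{14}&=z^3-7z^2+14z-7,\\
\Psi_{12}&=z^2-4z+1, & \Psi_{18}&=z^3-6z^2+9z-3.
\end{align*}
Every connected matrix used below either has nonnegative entries or contains $B$. So Lemmas~\ref{lm:positive} and~\ref{lm:algebra} turn it into an algebra. All the polynomials are computed from (\ref{eq:small}), (\ref{eq:tail}) and Lemma~\ref{lm:norm}.

(i) The two exceptions are the cases $n=3,4$ of Theorem~\ref{th:sharp}. For existence, let a Dynkin symbol denote the matrix with ones on the diagonal and on the edges of that diagram. Let $C,C'\in\A_4(\ZZ)$ have the entries
$$
(a_{12},a_{13},a_{14},a_{23},a_{24},a_{34})=(1,1,1,1,0,1)\quad\text{and}\quad(2,1,0,2,1,2),
$$
respectively. Let $C^+$ be $C$ with a tail of weight $1$ at the index $4$. Then we have
$$
\begin{array}{c|cccccccccc}
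A&\mathsf A_3&\mathsf A_4&\mathsf D_4&C&C'&\mathsf A_5&\mathsf D_5&C^+&\mathsf A_6&\mathsf E_6\\ \hline
T_A&L_2&\Psi_5&L_0L_3&L_2^2&L_3^2&L_1L_3&\Psi_8&L_2L_3&\Psi_7&L_1\Psi_{12}
\end{array}
$$
The matrix of size one has $P=x+1$, and matrices of size two realize $L_0,L_1,L_4$. Direct sums and the table now cover all cases with $n\le3$. They also cover all cases with $n=4$, which are $L_0L_c$, $L_c^2$, $L_1L_4$ and $\Psi_5$.

For $n=5$ we need all $19$ quadratic polynomials $T$. Eleven come from $n=4$ by adding an isolated vertex. The products $L_1L_2$ and $L_2L_4$ are direct sums, and $L_1L_3$, $L_2L_3$, $\Psi_8$ are in the table. The remaining three, $\Psi_{10}$, $\Psi_{12}$ and $L_3L_4$, are given by Lemma~\ref{lm:norm}.

For $n=6$, the polynomials divisible by $L_0$ come from $n=5$ by adding an isolated vertex. The others divisible by $L_1$ or $L_4$ are direct sums of sizes two and four, except for $L_1\Psi_{12}$ and $L_4\Psi_{12}$. Beyond these, the square condition leaves only $L_2\Psi_8$, $\Psi_7$ and $\Psi_9$. The table contains $L_1\Psi_{12}$ and $\Psi_7$. Tails of weight $1$ attached to $C^+$ at the indices $5$ and $2$ give, respectively,
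$$
zL_2L_3-L_2^2=L_2\Psi_8,\qquad zL_2L_3-\Psi_5=\Psi_9 .
$$
Finally, a tail with $(a,d)=(2,1)$ at the last index of a matrix of Lemma~\ref{lm:norm} gives
$$
z(z^2-4z+29)-4T_B=L_4\Psi_{12}.
$$

(ii) It suffices to realize each irreducible $T$ of the list by an admissible matrix of size $2\deg T$. For $L_c$, attach a tail of weight $c$ to a single vertex. The polynomials $\Psi_5,\Psi_7,\Psi_9$ were obtained in (i). The matrices
$$
\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&2\\0&0&0&2\end{pmatrix},\qquad
\begin{pmatrix}1&1&0&0\\0&1&2&0\\0&0&2&2\\0&0&0&2\end{pmatrix},\qquad
\begin{pmatrix}5&5&5&0\\0&1&2&0\\0&0&1&1\\0&0&0&1\end{pmatrix}
$$
give $\Psi_8$, $\Psi_{12}$ and $\Psi_{10}$, as one sees by applying (\ref{eq:small}) to the numbers $a_{ij}/\sqrt{d_id_j}$. Tails with $a=d=7$ and $a=d=3$ at the last index of matrices of Lemma~\ref{lm:norm} give
$$
z(z^2+35)-7T_B=\Psi_{14},\qquad z(z^2-3z+18)-3T_B=\Psi_{18}.
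$$
This exhausts the list.
\end{proof}

\section{Plumbings of Hopf bands}\label{s:Hopf}

A {\em Hopf plumbing} is a surface in $S^3$ obtained from a disk by successively plumbing positive or negative Hopf bands. It is a fibre surface. We recall the effect of one step on the Seifert matrix (see \cite{MM}). Let $F$ have Seifert matrix $A$, and let $\gamma$ be a properly embedded arc whose intersection numbers with the basis of $H_1(F)$ form the column $u$. Plumbing a Hopf band along $\gamma$, on the appropriate side of $F$, gives the Seifert matrix
$$
\begin{pmatrix}A&u\\0&\pm1\end{pmatrix},
$$
and either sign can be chosen.

Not every column comes from an embedded arc, but two kinds always do. The cocore of the last band gives a tail with $a=1$ at the last index. If $\partial F$ is connected, every primitive $u$ also occurs, since the mapping class group acts transitively on the primitive classes in $H_1(F,\partial F)$.

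\begin{theorem}\label{th:Hopf}
Let $\Delta(t)$ be a reciprocal polynomial of degree $2g\ge8$ with $\Delta(1)=\pm1$. Then $\Delta$ is the Alexander polynomial of a knot bounding a Hopf plumbing of genus $g$.
\end{theorem}

\begin{proof}
We replace $B$ by the Seifert matrix of a chain of four bands,
$$
B'=\begin{pmatrix}1&1&0&0\\0&-1&1&0\\0&0&1&1\\0&0&0&-1\end{pmatrix}.
$$
It is built by attaching three tails of weight $-1$, so $T_{B'}=z^2+3z+1$. For the primitive vector $u=(-1,2,4,-2)^\T$ we have
$$
B'^{-1}u=(-1,0,2,2)^\T,\quad \Phi u=(1,1,-2,0)^\T,\quad B'^{-1}\Phi u=(4,-3,-2,0)^\T .
$$
Thus $(\mu_0,\mu_1)=(5,-18)$ and $T_{B'[u]}=z^2-2z-1$. A tail with $a=d=1$ gives a matrix $S_3'$ with the polynomial (\ref{eq:seed}), which is split by Lemma~\ref{lm:seed}.

The induction in Lemma~\ref{lm:tower} now yields split matrices $S'_m$ with $P_{S'_m}(-1)=1$ for all $m\ge3$. Take $m=g-1$, $P(x)=\Delta(-x)$ and $c=\Delta(1)$. Solve (\ref{eq:even}) for $S'_m$, and attach a tail with $(a,d)=(1,c)$. We obtain a matrix $A$ with $\det(tA-A^\T)=\pm\Delta(t)$.

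At each even size the skew form is unimodular by (\ref{eq:Pf}), so the boundary of the surface is connected. Each column $u'+u''$ is primitive, because $u'$ is a primitive vector of the direct summand $V_f$. All other steps after the fifth column are tails at the last index. Hence every step is a plumbing.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

The anti-diagonal shape (\ref{eq:anti}) reduces the inverse problem to a unimodular linear system, and it first becomes available for $\A_n(\ZZ)$ in a way that can be iterated in size six. The congruences of Theorem~\ref{th:sharp} show that the resulting threshold $n=7$ belongs to the problem itself.

Two cases are not settled here. For $3\le n\le6$ we have a complete answer only for spectral radius one. For general polynomials in these degrees, the results of \cite{GS} show that congruence conditions do not suffice even when $n=3$. For Hopf plumbings with bands of both signs, we do not know whether all Alexander polynomials of fibred knots of genus three occur.

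\end{document}
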